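\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}
\newcommand{\F}{{\cal F}}
\newcommand{\vE}{\vec{\cal E}}
\newcommand{\vB}{\vec{\cal B}}
\newcommand{\head}[1]{\vskip .5cm\begin{center}#1\end{center}\vskip .2cm}

\begin{document}

\begin{center}
{\large BERRY PHASE DYNAMICS OF DIRAC ELECTRONS\\
IN ARBITRARY ELECTROMAGNETIC FIELDS\\
TO ALL ORDERS IN DOUBLY SPECIAL RELATIVITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm \noindent{\bf Abstract:}

We derive the Berry phase dynamics of the Dirac electron of Doubly Special Relativity (DSR), in the Magueijo-Smolin base, in an arbitrary time dependent electromagnetic field. The equations of motion are gauge invariant and exact in the deformation parameter $\lambda$. We prove that they govern the quantum mean values with an error $O(\hbar^2)$. They contain a spin-orbit term that multiplies the spin Hall coefficient of a particle of mass $M$ at rest by $1+\lambda M$, a first order effect which the Berry curvature alone does not give.

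\vskip 1cm \noindent Keywords: $\kappa$-Minkowski spacetime, DSR, Berry curvature, spin Hall effect

\newpage

Doubly Special Relativity (DSR) adds an invariant energy scale $\kappa=1/\lambda$ to relativistic kinematics \cite{am}. In the Magueijo-Smolin (MS) base \cite{ms} the dispersion law is
\begin{equation}
p^2=M^2(1-\lambda E)^2,
\end{equation}
and the coordinates are those of the Non-Commutative (NC) $\kappa$-Minkowski spacetime. Gosselin, B\'erard, Mohrbach and Ghosh \cite{gbmg} applied the Foldy-Wouthuysen (FW) method to the corresponding Dirac equation. In a static scalar potential they obtained
\begin{equation}
\dot{\vec r}_+=\nabla_{(p)}H_+-\dot{\vec p}\times\vec\Theta,\qquad
\dot{\vec p}=-\nabla_{(r_+)}H_+, \label{old}
\end{equation}
where $\vec\Theta$ is the Berry curvature and $H_+$ is given up to $o(\sqrt{\lambda^2+\hbar^2})$. They left open the full electromagnetic interaction, with its NC gauge symmetry. A second question also remains. The Berry term is of order $\hbar$, so its DSR correction is of order $\lambda\hbar$, and terms of this order are dropped from $H_+$.

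Later work has addressed neighbouring problems. Belhadi et al.\ \cite{bel} rederived the curvature, with a static potential added to the free Hamiltonian. Exact spectra are known for MS Dirac oscillators \cite{jb}. Lie-Poisson electrodynamics \cite{lp} gives gauge invariant equations for a {\it spinless} charge in an arbitrary field \cite{bkk}. Within that theory, Huam\'an Vargas and Kupriyanov \cite{hk} constructed Dirac constraints for spin $1/2$ and found the Landau levels in a constant magnetic field. To our knowledge the Berry phase dynamics in a general field has not been obtained. For $\lambda=0$ this dynamics is well understood \cite{berry,sdz}, and rigorous error bounds are available \cite{ego}. Those bounds start from a Hamiltonian. On $\kappa$-Minkowski spacetime a time dependent potential in general contains time derivatives of every order, so that no Hamiltonian is given.

In the present paper we answer both questions. Theorem 1 gives the motion of any Dirac-type particle, with an error $O(\hbar^2)$, without using a Hamiltonian. Theorem 2 puts this motion in closed form, to all orders in $\lambda$, for an arbitrary electromagnetic field and also for the scalar coupling of \cite{gbmg}. It shows that (\ref{old}) misses the leading DSR correction to the spin Hall effect. Our method takes moments of the Dirac equation, as in quantum kinetic theory \cite{kin}. The new feature is that the kinetic momenta and the time are allowed to be arbitrary functions on phase space.

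Section II sets up the interacting equation and Section III defines the observables. Section IV contains the general theorem, and Section V the explicit dynamics. Section VI concludes. An independent check by the FW method is given in the Appendix.

\head{II. GAUGE COVARIANT DSR DIRAC EQUATION}

The metric is $(+,-,-,-)$, $\eta^\mu=(1,0,0,0)$, and the charge is absorbed in the potential. We assume $0\le\lambda M<1$. Start from canonical variables $q^\mu=(\tau,\vec r)$ and $p^\mu=(E,\vec p)$, with $\{q^\mu,p_\nu\}=-\delta^\mu_\nu$, and put
\begin{equation}
T=1-\lambda E,\qquad x^\mu=q^\mu-\lambda\eta^\mu\,(q\cdot p),\qquad y^\mu=Tq^\mu .
\end{equation}
A direct computation gives
\begin{align}
\{x^\mu,x^\nu\}&=\lambda(x^\mu\eta^\nu-x^\nu\eta^\mu), &
\{x^\mu,p_\nu\}&=-\delta^\mu_\nu+\lambda\eta^\mu p_\nu, \label{kap}\\
\{y^\mu,x^\nu\}&=0, & \{y^\mu,p_\nu\}&=-T\delta^\mu_\nu .
\end{align}
The relations (\ref{kap}) are the MS phase space algebra of \cite{gbmg}, in the realization used in \cite{bel}. We work in the region $T>0$, where $(x,p)$ are coordinates. For functions $f(x)$ and $g(x,p)$, with $\partial_\mu=\partial/\partial x^\mu$,
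\begin{equation}
\{p_\mu,f\}=\partial_\mu f-\lambda p_\mu\partial_0f,\quad
\{T,f\}=-\lambda T\partial_0f,\quad
\{g,y^\mu\}=T\frac{\partial g}{\partial p_\mu}\Big|_x . \label{rules}
\end{equation}

We quantize with the Weyl rule, $\hat p_\mu=i\hbar\,\partial/\partial q^\mu$. Operator products then become Moyal products, $a\star b=ab+\frac{i\hbar}{2}\{a,b\}+O(\hbar^2)$. Since $y$ is a polynomial of degree two, its Moyal bracket with any function is exactly the Poisson bracket. By (\ref{rules}), the functions of $x$ are precisely those which commute with $y$. Hence they are closed under $\star$, order by order in $\hbar$. This way of obtaining an NC spacetime algebra is due to \cite{star}.

The interacting Dirac equation is
\begin{equation}
\big[\gamma^\mu(\hat p_\mu-\hat A_\mu)-M(1-\lambda\hat E)\big]\phi=0, \label{dirac}
\end{equation}
where $A_\mu(x)$ is real, smooth and otherwise arbitrary. Let us verify its gauge covariance. For real $\chi(x)$ put $\chi_\pm=\chi\pm\frac{i\hbar\lambda}{2}\partial_0\chi$. As $p_\mu$ and $T$ are linear, (\ref{rules}) gives the exact identities
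\begin{equation}
T\star\chi_+=\chi_-\star T,\qquad
p_\mu\star\chi_+-\chi_-\star p_\mu=i\hbar\,\partial_\mu\chi .
\end{equation}
Therefore (\ref{dirac}) is covariant, to all orders in $\hbar$ and $\lambda$, under the infinitesimal transformations
\begin{equation}
\delta\phi=-\frac i\hbar\hat\chi_+\phi,\qquad
\delta A_\mu=\partial_\mu\chi+\frac{1}{i\hbar}\big(\chi_-\star A_\mu-A_\mu\star\chi_+\big). \label{gauge}
\end{equation}
The variation $\delta A_\mu$ is again a real function of $x$. Twisted transformations of this type appear in \cite{mw}, and their classical limit is the gauge symmetry of \cite{lp}.

With $\psi=\hat T^{1/2}\phi$, equation (\ref{dirac}) becomes $(\gamma^\mu\hat\Pi_\mu-M)\psi=0$. Here $\hat\Pi_\mu=\hat T^{-1/2}(\hat p_\mu-\hat A_\mu)\hat T^{-1/2}$ has the symbol $\Pi_\mu+O(\hbar^2)$, where
\begin{equation}
\Pi_\mu=\frac{p_\mu-A_\mu}{T}.
\end{equation}
For any function $a$ on phase space we write
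\begin{equation}
D_\mu a=\{\Pi_\mu,a\},\qquad \F_{\mu\nu}=-\{\Pi_\mu,\Pi_\nu\},\qquad
\F_{0i}={\cal E}_i,\quad \F_{ij}=-\varepsilon_{ijk}{\cal B}_k . \label{DF}
\end{equation}
From (\ref{rules}) one finds
\begin{align}
TD_\mu f&=\partial_\mu f-\{A_\mu,f\}-\lambda A_\mu\partial_0f,\qquad
D_\mu T=-\lambda\,\partial_0A_\mu, \label{Df}\\
T^2\F_{\mu\nu}&=\partial_\mu A_\nu-\partial_\nu A_\mu-\{A_\mu,A_\nu\}
-\lambda(A_\mu\partial_0A_\nu-A_\nu\partial_0A_\mu). \label{F}
\end{align}
These formulas determine $\F_{\mu\nu}$ and $D_\rho\F_{\mu\nu}$ explicitly.

At the classical level (\ref{gauge}) reads $\delta A_\mu=TD_\mu\chi$, that is $\delta\Pi_\mu=\{\chi,\Pi_\mu\}$. A change of gauge is thus the canonical transformation generated by $\chi(x)$. It moves $x$ but leaves $y$ fixed. Every equation built from $\Pi$, $y$ and their brackets is therefore gauge invariant (closely related invariants are constructed in \cite{lp,bkk}). For this reason we take as time and position
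\begin{equation}
t=y^0=T\tau,\qquad \vec R=\vec y=T\vec r .
\end{equation}
In a static field $T$ is conserved, and then $d\vec R/dt=d\vec r/d\tau$.

We call the above coupling {\it model G}. The scalar coupling of \cite{gbmg}, which we call {\it model S}, is (\ref{dirac}) with $\vec A=0$ and with $A_0$ replaced by $TV(T\vec r)$. In that case $\Pi_0=E/T-V(\vec R)$, $\vE=-\vec\nabla V(\vec R)$ and $\vB=0$. In both models
\begin{equation}
D_\mu R^i=\delta^i_\mu,\qquad \{\F_{\mu\nu},R^i\}=0,\qquad
n_\mu\equiv D_\mu t=h\,\eta_\mu+\lambda\Pi_\mu, \label{n}
\end{equation}
where
\begin{equation}
h=1\quad\mbox{(model G)},\qquad
h=1+\lambda\big(V+\vec R\cdot\vec\nabla V\big)\quad\mbox{(model S)}.
\end{equation}
For model G this is the last formula of (\ref{rules}), and it holds whatever the time dependence of $A_\mu$. For model S it follows from $\{\Pi_\mu,t\}=T\,\partial\Pi_\mu/\partial E$ at fixed $\vec r$ and $\vec p$.

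\head{III. BERRY CURVATURE AND PHYSICAL OBSERVABLES}

Consider first model G with static potentials $A^\mu=(V(\vec r),\vec A(\vec r))$. As in the free case \cite{gbmg}, the spinor $(1+\lambda M\beta)^{1/2}\phi$ evolves in $\tau$ with a Hermitian Hamiltonian. Without any approximation it is
\begin{equation}
H=c\,\vec\alpha\cdot(\vec p-\vec A)+c^2\beta M(1-\lambda V)+c^2(V-\lambda M^2),
\qquad c=(1-\lambda^2M^2)^{-1/2}. \label{H}
\end{equation}
For a free particle the FW matrix is the ordinary one at momentum $\vec p/c$. The ordinary Berry connection and curvature \cite{berry} are therefore evaluated at $\vec p/c$ and multiplied by $1/c$ and $1/c^2$ respectively. With $\vec S=\hbar\vec\sigma/2$ and $w=\sqrt{(1-\lambda^2M^2)\vec p^{\,2}+M^2}$,
\begin{equation}
\vec{\cal A}=\frac{(1-\lambda^2M^2)\,\vec p\times\vec S}{w(w+M)},\qquad
\vec\Theta(\vec p)=-\frac{1-\lambda^2M^2}{w^2}\Big(\vec S_\parallel+\frac Mw\vec S_\perp\Big). \label{theta}
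\end{equation}
The subscripts denote the components along and across the momentum. The physical position is $\vec r_+=\vec r+\vec{\cal A}$. The curvature printed in \cite{gbmg} lacks an overall factor $(1-\lambda^2M^2)/2$, which is present in \cite{bel}. Notice that (\ref{theta}) is even in $\lambda$.

For time dependent fields we define mean values directly from the wave equation. We do this in general. Let $U$ be a bounded open set in phase space. Let $\Pi_\mu$ and $t$ be {\it any} real smooth functions near its closure. Define $D_\mu$ and $\F_{\mu\nu}$ by (\ref{DF}), and put
\begin{equation}
n_\mu=D_\mu t,\qquad \omega=\Pi^\mu n_\mu,\qquad N_\mu=n_\mu/\omega .
\end{equation}
We assume $\omega\ne0$ on the closure of $U$. This says that the classical trajectories cross the surfaces of constant $t$.

Let $\hat\Pi_\mu$ be Weyl operators whose symbols are real, are bounded with all their derivatives uniformly in $\hbar$, and equal $\Pi_\mu+O(\hbar^2)$ in $C^\infty(U)$. Put $\hat Q=\gamma^\mu\hat\Pi_\mu$. A {\it solution in $U$} is a family $\psi=\psi_\hbar$, bounded in $L^2(\mathbb R^4,\mathbb C^4)$, such that
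\begin{equation}
\|\hat b\,(\hat Q-M)\psi\|=O(\hbar^3)\quad\mbox{for every } b\in C_c^\infty(U). \label{sol}
\end{equation}
Models G and S are brought to this form by cutting off their symbols outside a neighbourhood of $U$. When the potentials lie in a standard symbol class (polynomials, for example), any locally $L^2$-bounded family of exact solutions gives a solution in $U$ after a cutoff. For any smooth potential, local solutions are obtained by applying $\hat Q+M$ to WKB solutions for $\hat Q^2-M^2$, whose principal symbol is scalar.

For a matrix symbol $B$ with compact support in $U$ write $\langle B\rangle=(\psi,\gamma^0\hat B\psi)$. The spin is carried by the totally antisymmetric matrices
\begin{equation}
\Gamma^{\rho\mu\nu}=\tfrac14\big(\gamma^\rho\sigma^{\mu\nu}+\sigma^{\mu\nu}\gamma^\rho\big),
\qquad \sigma^{\mu\nu}=\tfrac i2[\gamma^\mu,\gamma^\nu].
\end{equation}
We represent them classically by an antisymmetric tensor $s^{\rho\mu\nu}$. An {\it observable} is a function $G=a+\hbar\,c_{\rho\mu\nu}s^{\rho\mu\nu}$ with $a,c_{\rho\mu\nu}\in C_c^\infty(U)$. Its mean value is the flux
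\begin{equation}
\dl G\dr=\big\langle a\,n_\mu\gamma^\mu+\hbar\,\omega\,c_{\rho\mu\nu}\Gamma^{\rho\mu\nu}\big\rangle . \label{mean}
\end{equation}
The mean value at time $t_0$ is obtained by including in $G$ a smooth window $f(t-t_0)$.

This definition agrees with the usual one. Anticommuting $Q$ with a scalar $a$ gives $\langle a\Pi_\mu\gamma^\mu\rangle=M\langle a\rangle+O(\hbar^2)$, by (\ref{basic}) below. So in the two models
\begin{equation}
\dl a\dr=\big(\psi,\widehat{a(h+\lambda M\beta)}\,\psi\big)+O(\hbar^2).
\end{equation}
For model G the weight $1+\lambda M\beta$ is positive in any field. In the static case (\ref{mean}) is then a time average of ordinary expectation values for (\ref{H}). For a positive energy state, the expectation value of $\vec r$ is that of its projection $\vec r_+$.

\head{IV. SEMICLASSICAL DYNAMICS FOR A GENERAL INTERACTION}

Define the spin tensor $\Sigma^{\mu\nu}=\hbar s^{\rho\mu\nu}N_\rho$ and write $\Sigma\cdot\F=\Sigma^{\mu\nu}\F_{\mu\nu}$. The equations of motion, for any function $a$ on phase space and for the spin, are
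\begin{align}
\omega\,\dot a&=u^\nu D_\nu a-\tfrac12\Sigma^{\mu\nu}\{\F_{\mu\nu},a\},\qquad
u^\nu=\Pi^\nu-\hbar s^{\rho\mu\nu}D_\rho N_\mu, \label{flow}\\
\omega\,\dot s^{\rho\mu\nu}&=\F^\rho{}_\alpha s^{\alpha\mu\nu}
+\F^\mu{}_\alpha s^{\rho\alpha\nu}+\F^\nu{}_\alpha s^{\rho\mu\alpha}. \label{spin}
\end{align}
In $\dot G$, and in products of observables, terms of order $\hbar^2$ are dropped. We denote by $G_\Delta$ the observable $G$ evolved for a time $\Delta$ with these equations and truncated in the same way.

\vskip .3cm\noindent{\bf Theorem 1.} {\it Equation (\ref{flow}) gives $\dot t=1$. For every solution in $U$ and every observable $G$ the following hold.

(i) $\dl\dot G\dr=O(\hbar^2)$. If the $\hbar=0$ trajectories which end in the support of $G$ stay in $U$ during the preceding time $\Delta$, then
\begin{equation}
\dl G\dr=\dl G_\Delta\dr+O(\hbar^2). \label{egorov}
\end{equation}

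(ii) The constraints
\begin{equation}
\Pi^2-M^2-\Sigma\cdot\F=0,\qquad
\hbar\,\varepsilon_{\alpha\rho\mu\nu}\Pi^\alpha s^{\rho\mu\nu}=0 \label{cons}
\end{equation}
hold in the mean: the product of either left hand side with $G$ has mean value $O(\hbar^2)$.}
\vskip .3cm

If $G$ contains a window centred at time $t_0+\Delta$, then $G_\Delta$ contains the same window centred at $t_0$. So (\ref{egorov}) predicts later mean values from earlier ones, including their spin dependent terms of order $\hbar$. The constants in the errors depend on the fields, on $G$, on $\Delta$ and on the bounds for $\psi$. No expansion in $\lambda$ or in the fields is made.

\vskip .3cm\noindent{\it Proof.} We use two standard facts of Weyl calculus \cite[Ch.~4]{zw}. For symbols bounded with all their derivatives, the Moyal expansion is asymptotic in that class. A symbol which is $O(\hbar^k)$ in that class defines an operator of norm $O(\hbar^k)$.

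Since $\gamma^0\hat Q$ is symmetric, (\ref{sol}) implies for $k=1,2$
\begin{equation}
\langle Q^{\star k}\star B\rangle=M^k\langle B\rangle+O(\hbar^3)
=\langle B\star Q^{\star k}\rangle+O(\hbar^3). \label{basic}
\end{equation}
In particular commutators with $Q$ and with $Q\star Q$ have mean $O(\hbar^3)$. We apply this to suitable choices of $B$.

First let $B=a$ be scalar. The even orders of the Moyal product cancel in the commutator, so $Q\star a-a\star Q=i\hbar\gamma^\nu D_\nu a+O(\hbar^3)$. Hence
\begin{equation}
\langle\gamma^\nu D_\nu a\rangle=O(\hbar^2). \label{I1}
\end{equation}
Next let $B=b_{\mu\nu}\sigma^{\mu\nu}$. From $[\gamma^\rho,\sigma^{\mu\nu}]=2i(g^{\rho\mu}\gamma^\nu-g^{\rho\nu}\gamma^\mu)$ we get
\begin{equation}
\tfrac1{2i}(Q\star B-B\star Q)=(\Pi^\mu\gamma^\nu-\Pi^\nu\gamma^\mu)b_{\mu\nu}
+\hbar\,\Gamma^{\rho\mu\nu}D_\rho b_{\mu\nu}+O(\hbar^2).
\end{equation}
Choose $b_{\mu\nu}=N_\mu D_\nu a$. Since $\Pi\cdot N=1$, the first term on the right is $\gamma^\nu D_\nu a-\gamma^\mu N_\mu\,\Pi^\nu D_\nu a$. Taking the mean and using (\ref{I1}),
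\begin{equation}
\big\langle\gamma^\mu N_\mu\,\Pi^\nu D_\nu a-\hbar\,\Gamma^{\rho\mu\nu}D_\rho(N_\mu D_\nu a)\big\rangle=O(\hbar^2).
\end{equation}
By (\ref{mean}) this says $\dl\dot a\dr=O(\hbar^2)$, where
\begin{equation}
\omega\,\dot a=\Pi^\nu D_\nu a-\hbar s^{\rho\mu\nu}D_\rho(N_\mu D_\nu a). \label{flow2}
\end{equation}
The Jacobi identity gives $[D_\rho,D_\nu]a=-\{\F_{\rho\nu},a\}$, and $\hbar s^{\rho\mu\nu}N_\mu=-\Sigma^{\rho\nu}$. So (\ref{flow2}) is the same as (\ref{flow}). For $a=t$ the tensor $N_\mu n_\nu$ is symmetric, and (\ref{flow2}) gives $\dot t=1$.

For the spin we use
\begin{equation}
Q\star Q=\Pi^2-\tfrac\hbar2\sigma^{\alpha\beta}\F_{\alpha\beta}+O(\hbar^2). \label{Q2}
\end{equation}
Its Moyal commutator with $B$, divided by $2i\hbar$, is
\[
\Pi^\alpha D_\alpha B+\tfrac i4\F_{\alpha\beta}[\sigma^{\alpha\beta},B]+O(\hbar).
\]
Now $\frac i4\F_{\alpha\beta}[\sigma^{\alpha\beta},\gamma^\mu]=\F^\mu{}_\alpha\gamma^\alpha$, so the second term acts on each index of $\Gamma^{\rho\mu\nu}$ as in (\ref{spin}). Take $B=c_{\rho\mu\nu}\Gamma^{\rho\mu\nu}$ and multiply the mean by $\hbar$. This gives $\dl\dot G\dr=O(\hbar^2)$ for $G=\hbar c_{\rho\mu\nu}s^{\rho\mu\nu}$, and by linearity for every $G$.

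The family $G_\delta$, $0\le\delta\le\Delta$, solves $\partial_\delta G_\delta=\dot G_\delta$. This is a triangular system of linear transport equations along the $\hbar=0$ trajectories. The coefficients of $G_\delta$ are thus smooth, independent of $\hbar$, and supported in a fixed compact subset of $U$. The bound on $\dl\dot G_\delta\dr$ is therefore uniform in $\delta$, and integration gives (\ref{egorov}).

To prove (ii), take the anticommutator of (\ref{Q2}) with $B=a\,n_\rho\gamma^\rho$. The first order Moyal terms of $\Pi^2$ cancel, and (\ref{basic}) gives
\[
\big\langle(\Pi^2-M^2)\,a\,n_\rho\gamma^\rho-\hbar\,a\,n_\rho\Gamma^{\rho\mu\nu}\F_{\mu\nu}\big\rangle=O(\hbar^2).
\]
This is the first constraint for $G=a$. For the spin part of $G$ it suffices that $\langle(\Pi^2-M^2)B\rangle=O(\hbar)$ for every $B$, which also follows from (\ref{basic}). Finally, the commutator of $Q$ with $a\gamma^5$ gives $\langle a\Pi_\alpha\gamma^\alpha\gamma^5\rangle=O(\hbar)$. This is the second constraint, because $\varepsilon_{\alpha\rho\mu\nu}\Gamma^{\rho\mu\nu}$ is a constant multiple of $\gamma_\alpha\gamma^5$. \hfill$\Box$
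\vskip .3cm

By part (ii), part (i) remains true if the equations of motion are simplified with the help of (\ref{cons}). We now do so.

\head{V. DSR DYNAMICS IN AN ELECTROMAGNETIC FIELD\\ AND THE SPIN HALL EFFECT}

Take $M>0$, $\Pi_0>0$ and $h>0$. Let $\vec S$ be the spin in the rest frame of $\Pi$. It is of order $\hbar$. Define
\begin{equation}
W=h\Pi_0+\lambda M^2,\qquad m=M(h+\lambda\Pi_0),\qquad
\vec\Sigma=\vec S_\parallel+\frac mW\vec S_\perp .
\end{equation}

\vskip .2cm\noindent{\bf Theorem 2.} {\it In model G with an arbitrary potential $A_\mu(x)$, and in model S, the dynamics of Theorem 1 is given by the following equations, exactly in $\lambda$ and up to $O(\hbar^2)$:
\begin{align}
\Pi_0^2&=\vec\Pi^2+M^2-2\vec\Sigma\cdot\vB-\frac{2\lambda M}{W}\,\vec S\cdot(\vE\times\vec\Pi), \label{shell}\\
\dot{\vec R}&=\frac{\vec\Pi}{W}+\frac{h}{W^2}\,\vE\times\vec\Sigma
+\frac{\lambda M\vec\Pi^2}{W^3}\,\vec\nabla h\times\vec S_\perp, \label{vel}\\
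\dot\Pi^i&=v^0{\cal E}_i+(\dot{\vec R}\times\vB)_i+\frac1W\vec\Sigma\cdot D_i\vB
+\frac{\lambda M}{W^2}\,\vec S\cdot(D_i\vE\times\vec\Pi), \label{force}\\
\dot{\vec S}&=\frac1W\,\vec S\times\Big(\vB+\frac{\vE\times\vec\Pi}{\Pi_0+M}\Big), \label{prec}
\end{align}
where
\begin{equation}
v^0=\frac{\Pi_0}{W}-\frac{\lambda M}{W^3}(\vec\Pi\times\vec S)\cdot(h\vE+\Pi_0\vec\nabla h).
\end{equation}
Here $W$ is evaluated with the spin dependent $\Pi_0$ of (\ref{shell}). In model G we have $h=1$, the fields are given by (\ref{Df}) and (\ref{F}), and the equations are gauge invariant.}
\vskip .3cm

\noindent{\it Proof.} In terms that already contain the spin we may set $\Pi^2=M^2$ and $\omega=W$. The second constraint in (\ref{cons}) is solved by
\begin{equation}
\hbar s^{\rho\mu\nu}=\Pi^\rho S^{\mu\nu}+\Pi^\mu S^{\nu\rho}+\Pi^\nu S^{\rho\mu},
\qquad S^{\mu\nu}\Pi_\nu=0. \label{wedge}
\end{equation}
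The tensor $S^{\mu\nu}$ is the boost of the rest frame spin:
\[
S^{i0}=\frac{(\vec\Pi\times\vec S)^i}{M},\qquad
\tfrac12\varepsilon_{ijk}S^{jk}=\Big(\vec S_\parallel+\frac{\Pi_0}{M}\vec S_\perp\Big)_i .
\]
Contracting (\ref{wedge}) with $N_\rho$ and using (\ref{n}),
\begin{equation}
\Sigma^{\mu\nu}=S^{\mu\nu}+\frac hW\big(\Pi^\mu S^{\nu0}-\Pi^\nu S^{\mu0}\big).
\end{equation}
Hence (\ref{wedge}) also holds with $\Sigma$ in place of $S$ in its first equation. Since $\Pi_0W-h\vec\Pi^2=Mm$, the components are
\begin{equation}
\Sigma^{i0}=\frac{\lambda M}{W}(\vec\Pi\times\vec S)^i,\qquad
\Sigma^{ij}=\varepsilon_{ijk}\Sigma_k . \label{comp}
\end{equation}
The first constraint in (\ref{cons}) now gives (\ref{shell}).

We turn to $u^\nu$. From (\ref{flow}),
\[
u^\nu=\Pi^\nu-\frac1\omega\big(\hbar s^{\rho\mu\nu}D_\rho n_\mu+\Sigma^{\rho\nu}D_\rho\omega\big).
\]
By (\ref{n}) we have $\omega=h\Pi_0+\lambda\Pi^2$, and
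\[
D_\rho n_\mu=\eta_\mu D_\rho h-\lambda\F_{\rho\mu},\qquad
D_\rho\omega=\Pi_0D_\rho h-h\F_{\rho0}-2\lambda\F_{\rho\alpha}\Pi^\alpha,
\]
with $D_0h=0$ and $D_jh=\partial h/\partial R^j$. Insert (\ref{wedge}), written with $\Sigma$. The terms in $\Pi_0\Sigma^{\rho\nu}D_\rho h$ cancel, and so do those in $\lambda\Sigma^{\rho\nu}\F_{\rho\alpha}\Pi^\alpha$. There remains
\[
u^\nu=\Pi^\nu\Big(1+\frac{\lambda\,\Sigma\cdot\F}{\omega}\Big)
+\frac1\omega\Big(h\Sigma^{\nu j}{\cal E}_j+\Sigma^{\nu0}\,\vec\Pi\cdot\vec\nabla h+\Pi^\nu\Sigma^{0j}D_jh\Big).
\]
On the corrected mass shell $\omega=W+\lambda\,\Sigma\cdot\F$. Therefore
\begin{equation}
v^\nu\equiv\frac{u^\nu}{\omega}=\frac{\Pi^\nu}{W}
+\frac1{W^2}\Big(h\Sigma^{\nu j}{\cal E}_j+\Sigma^{\nu0}\,\vec\Pi\cdot\vec\nabla h+\Pi^\nu\Sigma^{0j}D_jh\Big). \label{v}
\end{equation}

For $a=R^i$, equations (\ref{flow}) and (\ref{n}) give $\dot R^i=v^i$. With (\ref{comp}), the two terms containing $\vec\nabla h$ in the bracket add up to $(\lambda M/W)\,\vec\nabla h\times((\vec\Pi\times\vec S)\times\vec\Pi)$. This proves (\ref{vel}). For $a=\Pi_\nu$, equation (\ref{flow}) gives
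\[
\dot\Pi_\nu=\F_{\nu\mu}v^\mu+\frac1{2W}\Sigma^{\alpha\beta}D_\nu\F_{\alpha\beta},
\]
whose spatial part is (\ref{force}).

Finally, at leading order $\Pi^\mu$ and $S^{\mu\nu}$ are transported by the same infinitesimal Lorentz transformation $\F^\mu{}_\nu/W$. This is the Bargmann-Michel-Telegdi equation with $g=2$, with proper time element $M\,dt/W$. Its standard rest frame form \cite{bmt} is (\ref{prec}). \hfill$\Box$
\vskip .3cm

The system closes on $(t,\vec R,\Pi,\vec S)$ wherever $(y,\Pi)$ are coordinates. Elsewhere, (\ref{flow}) gives $\dot x$ and $\dot p$ directly. We now draw four consequences.

{\it Berry curvature form.} In model G put $\vec\pi=\vec\Pi/(1+\lambda\Pi_0)$, which reduces to $\vec p$ in the absence of fields. At leading order $W^2=m^2+(1-\lambda^2M^2)\vec\Pi^2$, so $W=(1+\lambda\Pi_0)\,w(\vec\pi)$. Comparing with (\ref{theta}), the velocity becomes
\begin{equation}
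\dot{\vec R}=\frac{\vec\Pi}{W}-\frac{\vE\times\vec\Theta(\vec\pi)}{(1-\lambda^2M^2)(1+\lambda\Pi_0)^2}.
\end{equation}
In any field, the anomalous velocity is thus governed by the free MS curvature, taken at the gauge invariant momentum. Its coefficient, however, is not the force $\dot{\vec p}$ of (\ref{old}).

{\it Spin Hall coefficient.} Take a static $V$ and $\vec A=0$, in either model. Consider a particle instantaneously at rest at the origin, with $V(0)=0$. Then $h=1$, $T=1/(1+\lambda M)$ and $W=M(1+\lambda M)$. Equations (\ref{vel}) and (\ref{force}) give $d\vec r/d\tau=\vE\times\vec S/W^2$ and $d\vec p/d\tau=T^2M\vE/W$. Hence
\begin{equation}
\frac{d\vec r}{d\tau}=(1+\lambda M)\,\frac{d\vec p}{d\tau}\times\frac{\vec S}{M^2}. \label{hall}
\end{equation}
Equation (\ref{old}), even with the corrected curvature (\ref{theta}), gives $1-\lambda^2M^2$ in place of $1+\lambda M$. The difference comes from the last term of (\ref{shell}). This is a spin-orbit energy of order $\lambda\hbar$, which is absent from the $H_+$ of \cite{gbmg}.

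{\it Spin Hall displacement.} Let $V$ depend on one coordinate only, with $\vec A=0$. Let the particle move along that axis with transverse spin. By (\ref{force}) the transverse momentum stays zero, and by (\ref{prec}) $\vec S$ is constant. Denote the axial components by $\Pi$, ${\cal E}$ and $h'$. At leading order $\dot\Pi={\cal E}\Pi_0/W$ and $\dot h=h'\Pi/W$, so that
\[
\frac{d}{dt}\Big(\frac{h\Pi}{W}\Big)=\frac{M}{W^3}\big(h\,m\,{\cal E}+\lambda M\Pi^2h'\big).
\]
The transverse part of (\ref{vel}) is therefore a total derivative. With $\vec v=\vec\Pi/W$, the displacement between any two points of the trajectory is
\begin{equation}
\Delta\vec r_\perp=\frac{\Delta(h\vec v)\times\vec S}{M(1-\lambda E)}. \label{shift}
\end{equation}
This holds for every profile of $V$ and at every energy in the region considered, to all orders in $\lambda$.

{\it Gyromagnetic ratio.} When $\vE=0$, the vectors $\vec\Pi$ and $\vec S$ rotate at leading order with the same angular velocity $-\vB/W$. The deformation changes the cyclotron frequency, but it produces no anomalous precession for any value of $\lambda$.

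\head{VI. CONCLUDING REMARKS}

We have extended the Berry phase dynamics of the MS Dirac electron from a static scalar potential at first order in $\lambda$ to arbitrary electromagnetic fields at all orders in $\lambda$, with a proved error $O(\hbar^2)$. The leading DSR correction to the spin Hall effect is linear in $\lambda$, as (\ref{hall}) and (\ref{shift}) show. It comes from a spin-orbit energy and cannot be read off from the momentum space curvature.

Theorem 1 uses no special property of the MS base, and it does not require $M>0$. It applies to any equation of the form $(\gamma^\mu\hat\Pi_\mu-M)\psi=0$ satisfying the assumptions of Section III. This includes the bicrossproduct equation of \cite{hk} with a symmetric ordering. Only the evaluation of $n_\mu$, $\F_{\mu\nu}$ and their brackets has to be redone.

The scope of the result should be kept in mind. The fields are external, the estimate holds over finite times in bounded regions of phase space, and mean values are taken over a smooth time window. The gauge covariance (\ref{gauge}) is an identity of formal series in $\hbar$. We have not proved the existence of global solutions of (\ref{dirac}) for general time dependent potentials. That problem, and the back reaction of the electron on the field, are natural next steps.

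\head{APPENDIX:}

We check (\ref{hall}) and (\ref{prec}) for model G by the FW method, without using Theorem 1. For $\vec A=0$, (\ref{H}) is an ordinary Dirac Hamiltonian with light velocity $c$, electrostatic energy $c^2V$ up to a constant, and position dependent mass $M_*=M(1-\lambda V)$. At small momentum its spin-orbit term has the standard form, in which the two kinds of potential enter with opposite signs. At a point where $V=0$, and with $\vE_0=-\vec\nabla V$,
\[
H_{so}=\frac{\vec S\cdot\big(\vec\nabla(c^2V-c^2M_*)\times\vec p\big)}{2M^2c^2}
=-\frac{1+\lambda M}{2M^2}\,\vec S\cdot(\vE_0\times\vec p).
\]
It gives
\[
\frac{d\vec S}{d\tau}=\frac{1+\lambda M}{2M^2}\,\vec S\times(\vE_0\times\vec p).
\]
This is (\ref{prec}), since here $\vE=\vE_0/T^2$, $\vec\Pi=\vec p/T$, $W=M/T$, $t=T\tau$ and $1/T=1+\lambda M$.

At $\vec p=0$ the force is $d\vec p/d\tau=-c^2\vec\nabla(V+M_*)=\vE_0/(1+\lambda M)$. By (\ref{theta}) the physical position is $\vec r_+=\vec r+\vec p\times\vec S/(2M^2c^2)$ at small momentum. Its velocity is the sum of $\partial H_{so}/\partial\vec p$ and of the time derivative of the connection:
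\[
\frac{d\vec r_+}{d\tau}=\frac{(1+\lambda M)+(1-\lambda M)}{2M^2}\,\vE_0\times\vec S
=(1+\lambda M)\,\frac{d\vec p}{d\tau}\times\frac{\vec S}{M^2},
\]
in agreement with (\ref{hall}).

\end{document}
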